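\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\gO}{\mathcal{O}}

\begin{document}

\title[Borel degenerations beyond the quadric]
{Borel Degenerations of Arithmetically Cohen-Macaulay Schemes beyond the Quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Roggero gave two necessary conditions for a Borel ideal to be a limit of arithmetically Cohen-Macaulay (ACM) schemes of codimension two, and conjectured that they suffice for space curves on a quadric. We determine exactly which unmixed parts such limits have, on every ACM component and in every dimension. For the embedded parts the situation is very different. The two conditions are insufficient on every ACM component in $\PP^3$ whose general curve lies on no quartic. A Borel ideal can be off a component even though its standard monomials are a basis modulo the general ideal of the component. In $\PP^n$ with $n\geq 4$, almost none of the Borel ideals fulfilling the conditions for a linear determinantal component lie on it.
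\end{abstract}
\maketitle

\section*{Introduction}

A component of the Hilbert scheme of $\PP^n$ is stable under coordinate changes, so it contains ideals fixed by the Borel group. These Borel ideals are finite in number and easy to list. It is much harder to tell which of them lie on a given component.

The question has been present since Hartshorne's connectedness theorem \cite{Ha}. Reeves \cite{Re} answered it for the component of the lexicographic ideal. Bertone, Cioffi and Roggero \cite{BCR} gave a necessary condition for an arbitrary component, by comparison with the initial ideal of its general member.

\medskip
Fl{\o}ystad and Roggero \cite{FR} took up the problem for arithmetically Cohen-Macaulay (ACM) schemes of codimension two. Let $S=\kk[x_0,\ldots,x_n]$, where $n\geq3$ and $\kk$ is algebraically closed of characteristic zero, and write $x,y,z,w$ for the first four variables. Each ACM component contains exactly one ideal
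\[ J(a,\bfb)=(x^a,\,x^{a-1}y^{b_1},\ldots,y^{b_a}),\qquad 0<b_1<\cdots<b_a, \]
and we denote the component by $H^n(a,\bfb)$. Put $d_s=b_1+\cdots+b_s$, so that $d=d_a$ is the degree. It is shown in \cite{FR} that a saturated Borel ideal $J$ on this component fulfills:
\begin{itemize}
\item[C1.] $x^{a-s}y^{d_s}\in J$ for $s=0,\ldots,a$.
\item[C2.] The Hilbert functions satisfy $h_{S/J}\leq h_{S/J(a,\bfb)}$.
\end{itemize}
We call a saturated Borel ideal {\it admissible} if it has the Hilbert polynomial of $J(a,\bfb)$ and fulfills C1 and C2. The conjecture of \cite{FR} is that for $n=3$ and $a=2$ every admissible ideal is on the component. Our subject is the general problem, with $n$ and $a$ arbitrary.

\medskip
The part of a Borel ideal of codimension two, its {\it unmixed part}, is again an ideal $J(a',\bfb')$. For this part we give a complete answer.

\medskip
\noindent{\bf Theorem \ref{TheUnmixed}.} {\it The ideal $J(a',\bfb')$ is the unmixed part of a Borel ideal on $H^n(a,\bfb)$ if and only if $\bfb'$ is a partition of $d$ which dominates $\bfb$.}

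\medskip
The remaining results concern the embedded components. First, the criterion conjectured for quadrics does not extend.

\medskip
\noindent{\bf Theorem \ref{TheFail}.} {\it If $a\geq3$ and $b_{a-1}\geq4$, in particular if $a\geq5$, there is an admissible ideal which is not on $H^3(a,\bfb)$.}

\medskip
The obstruction used here is of the same nature as C1 and C2. It records that certain monomials are linearly dependent modulo the general ideal of the component. One might hope to get a criterion by collecting all obstructions of this kind. We show that this is impossible. Let $H^n_a$ be the component of $(x,y)^a$. Its general ideal is generated by the maximal minors of an $a\times(a+1)$ matrix of linear forms, and $d=\binom{a+1}{2}$.

\medskip
\noindent{\bf Theorem \ref{TheBasis}.} {\it Let $n\geq3$ and $a\geq30$. There is an admissible ideal $J$, not on $H^n_a$, such that the monomials outside $J$ are a basis of $S/I$ for the general $I$ on $H^n_a$. As $a\to\infty$ there are at least $d^{(1/2-o(1))d}$ such ideals.}

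\medskip
From $\PP^4$ on, failure is the rule.

\medskip
\noindent{\bf Theorem \ref{TheCount}.} {\it Fix $n\geq4$. There are constants $C,\gamma>0$ such that for large $a$ at least $2^{\gamma d^2}$ ideals are admissible for $H^n_a$, while at most $d^{Cd}$ monomial ideals lie on it.}

\medskip
We do not obtain a classification of all Borel ideals on these components. The theorems settle the unmixed part and limit the form a full classification can take.

Several ideas are borrowed. The first obstruction refines the elimination argument of \cite{FR}, and may be phrased with Green's partial elimination ideals \cite{Gr}. The use of the square of an ideal is due to Ma\'ndziuk \cite[Thm.~1.1]{Ma}, who studied limits of saturated ideals of points. That problem comes from border apolarity \cite{BB}, see also \cite{JM}. What we add is the construction of Borel ideals which the square excludes. The upper bound in Theorem \ref{TheCount} is a linear algebra argument in the spirit of \cite{RBG}. Theorem \ref{TheUnmixed} combines the Gale-Ryser theorem with known computations for points on lines \cite{CM,CHT}. It decides when the closure of one Hilbert function stratum of points in the plane meets another. The question of when it contains the other \cite{BH,DV} is different and is not treated here.

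\medskip
Section 1 proves two further necessary conditions, and Section 2 gives examples and questions. In Section 3 we state the main theorems and treat the unmixed part. Section 4 constructs the ideals of Theorems \ref{TheFail} and \ref{TheBasis}. Section 5 contains the counting.

\section{Two further necessary conditions on Borel degenerations}

\subsection{ACM components and limits}
Points of the Hilbert scheme are identified with saturated ideals. A monomial ideal is Borel if it is closed under replacing a variable by an earlier one. The monomials outside a monomial ideal are called {\it standard}.

We use the following facts from \cite{El} and \cite[Sec.~1]{FR}. The ACM ideals with the Hilbert function of $J(a,\bfb)$ form a dense open subset $H^\circ$ of $H=H^n(a,\bfb)$. The general one has a free resolution with the same degrees as that of $J(a,\bfb)$.

Let $\gO=\kk[[\epsilon]]$ and let $L$ be its fraction field. Subscripts $\gO$ and $L$ denote extension of scalars.

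\begin{lemma}\label{LemLimit}
Let $J$ be on $H$ and let $U\subseteq H^\circ$ be open and dense. There is an $L$-point $I\subseteq S_L$ of $U$ such that
\[ \dim_\kk(J\cap W)\geq\dim_L(I\cap W_L) \]
for every subspace $W$ of every $S_t$. If $J$ has the Hilbert function of $J(a,\bfb)$, then every form in $J$ is the reduction modulo $\epsilon$ of a form in $I\cap S_\gO$.
\end{lemma}

\begin{proof}
A curve in $H$ through $J$ which meets $U$ gives a flat family over $\gO$ with special fibre $J$ and generic fibre $I$ in $U$. By flatness the forms in $I\cap S_\gO$ vanish on the whole family, so their reductions are in $J$. The submodule $I\cap W_\gO$ is a direct summand of $W_\gO$, so its reduction has dimension $\dim_L(I\cap W_L)$. For the last statement take $W=S_t$.
\end{proof}

\subsection{A condition from projection}
Let $n=3$, $a\geq3$ and $A=\kk[y,z,w]$. For $s=1,\ldots,a$ put $e_s=a-s+b_s$. Then
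\[ a\leq e_1\leq\cdots\leq e_a=b_a\leq d-3,\qquad \sum_s e_s=d+\binom a2. \]
Consider the cokernel $Q$ of a graded map
\begin{equation}\label{LigQ}
\bigoplus_{s=1}^a A(-e_s)\longrightarrow\bigoplus_{i=2}^{a-1}A(-i).
\end{equation}
The entries of this $(a-2)\times a$ matrix have positive degrees. A general such matrix drops rank in codimension three, and then $Q$ has finite length. Whenever $Q$ has finite length it is resolved by the Buchsbaum-Rim complex \cite[Thm.~A2.10]{Ei}. Since $\sum e_s-\sum_{i=2}^{a-1}i=d+1$, the two remaining terms of this complex are $\bigoplus_s A(e_s-d-1)$ and $\bigoplus_{i=2}^{a-1}A(i-d-1)$. The Hilbert series $q(T)=\sum q_tT^t$ of $Q$ is then given by
\begin{equation}\label{Ligq}
(1-T)^3q(T)=\sum_{i=2}^{a-1}T^i-\sum_sT^{e_s}+\sum_sT^{d+1-e_s}-\sum_{i=2}^{a-1}T^{d+1-i}.
\end{equation}
The leading term on the right is $-T^{d-1}$. So $q(T)$ is a polynomial of degree $d-4$ with nonnegative coefficients, and $q_{d-4}=1$.

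As an $A$-module $S/J(a,\bfb)$ is $\bigoplus_{i<a}x^iA/(y^{b_{a-i}})$. Its Hilbert series $h(T)=\sum h_tT^t$ therefore satisfies
\begin{equation}\label{Ligh}
(1-T)^3h(T)=\sum_{i=0}^{a-1}T^i-\sum_sT^{e_s}.
\end{equation}

\begin{proposition}\label{ProProj}
Let $a\geq3$. If $J$ is on $H^3(a,\bfb)$ and $x^2\in J$, then $h_{S/J}(d-4)<h_{d-4}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{LemLimit} to the open set of ideals containing a form of degree $a$ which is monic in $x$. Then $R=S_L/I$ is generated over $A_L$ by $1,x,\ldots,x^{a-1}$. It is Cohen-Macaulay of dimension two, so the module of relations is free. By \eqref{Ligh} the relations have degrees $e_1,\ldots,e_a$.

Let $Q$ be the quotient of $R$ by the submodule generated by $1$ and $x$. It is the cokernel of a map \eqref{LigQ} over $L$. If $Q$ has finite length, then $Q_{d-4}\neq0$ by \eqref{Ligq}. Otherwise $Q_t\neq0$ for all $t\geq a-1$, and $d-4\geq a-1$. So $Q_{d-4}\neq0$ in both cases.

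Let $W=A_{d-4}+xA_{d-5}$. Since $x^2\in J$, this space maps onto $(S/J)_{d-4}$. Hence
\begin{align*}
h_{S/J}(d-4)=\dim W/(J\cap W)&\leq\dim W_L/(I\cap W_L)\\
&=h_{d-4}-\dim Q_{d-4}. \qedhere
\end{align*}
\end{proof}

\subsection{A condition from the square}
Let $P=\kk[x,y,z]$. For $d=\binom{a+1}2$ the ring $P/(x,y)^a$ has the Hilbert function of $d$ general points,
\begin{equation}\label{LigGen}
t\mapsto\min\left\{\binom{t+2}2,\,d\right\}.
\end{equation}
The following is a form of Ma\'ndziuk's criterion \cite{Ma}. We include the proof, since we need it for the ordinary Hilbert scheme and with an explicit degree bound.

\begin{proposition}\label{ProSquare}
Let $K\subseteq P$ be a homogeneous ideal such that $P/K$ has Hilbert function \eqref{LigGen}. If $KS$ is on $H^n_a$, then $\dim(P/K^2)_r\geq3d$ for all $r\geq2a-1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{LemLimit} to the open set of schemes meeting the plane $x_3=\cdots=x_n=0$ in $d$ distinct points. Let $Z$ be this section of the generic fibre, over the algebraic closure of $L$. Since the fibre is ACM, $Z$ has Hilbert function \eqref{LigGen}.

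For each $p\in Z$ there is then a form $f_p$ of degree $a-1$ vanishing at all points of $Z$ except $p$. The multiples of the $f_p^2$ show that vanishing doubly along $Z$ imposes $3d$ independent conditions in each degree $r\geq2a-1$.

By the lemma every form in $K$ lifts to a form in $P_\gO$ vanishing on $Z$. So a basis of $(K^2)_r$ lifts to forms vanishing doubly along $Z$, and these lifts are linearly independent.
\end{proof}

\section{Examples and questions}

\begin{example}
Complete intersections of two cubics have $a=3$ and $\bfb=(1,3,5)$. There are eight partitions of $9$ into distinct parts, and all except $(2,3,4)$ dominate $\bfb$. By Theorem \ref{TheUnmixed} exactly seven unmixed parts occur on this component, for every $n\geq3$.
\end{example}

\begin{example}
Complete intersections of a cubic and a quartic in $\PP^3$ have $\bfb=(2,4,6)$ and Hilbert polynomial $12t-18$. The construction in Section 4 gives the admissible ideal
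\[ J=(x^2,y^{12})+x\,(y^6,\,y^5z^3,\,y^4z^4,\,y^3z^5,\,y^2z^6,\,yz^8,\,z^{10}). \]
In degree $d-4=8$ it has $45+33=78$ standard monomials, and also $h_8=78$. By Proposition \ref{ProProj} it is not a limit of complete intersections.
\end{example}

\begin{example}
The first case of Theorem \ref{TheBasis} is $a=30$ and $d=465$. The ideal $K$ constructed in Section 4 has $\dim(P/K^2)_{579}\leq1394$, while Proposition \ref{ProSquare} requires $1395$. We have not tried to minimize $a$.
\end{example}

\begin{question}
Does the proportion of admissible ideals lying on $H^3_a$ tend to zero, as it does for $n\geq4$?
\end{question}

\begin{question}
Are C1 and C2 sufficient in the cases with $a\geq3$ left out by Theorem \ref{TheFail}? These are $a=3$ with $b_2\leq3$, and $a=4$ with $b_3=3$.
\end{question}

\section{Borel ideals on components of ACM schemes}

\subsection{Main theorems}
The associated primes of a Borel ideal have the form $(x_0,\ldots,x_i)$. For a Borel ideal of codimension two, the unmixed part is its $(x,y)$-primary component.

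Write $\lambda_i=b_{a-i}$ for $0\leq i<a$ and $\lambda_i=0$ for $i\geq a$. The standard monomials of $J(a,\bfb)$ in $\kk[x,y]$ are the $x^iy^j$ with $j<\lambda_i$. Define $\lambda'$ from $\bfb'$ in the same way. If $\bfb$ and $\bfb'$ have the same sum, then $\bfb'$ {\it dominates} $\bfb$ when $\sum_{i<k}\lambda_i\leq\sum_{i<k}\lambda'_i$ for all $k$.

\begin{theorem}\label{TheUnmixed}
The ideal $J(a',\bfb')$ is the unmixed part of a Borel ideal on $H^n(a,\bfb)$ if and only if $\bfb'$ is a partition of $d$ which dominates $\bfb$. The Borel ideal may then be chosen with the Hilbert function of $J(a,\bfb)$.
\end{theorem}

\begin{theorem}\label{TheFail}
If $a\geq3$ and $b_{a-1}\geq4$, there is an admissible ideal which is not on $H^3(a,\bfb)$.
\end{theorem}

\begin{theorem}\label{TheBasis}
Let $n\geq3$ and $a\geq30$. There is an admissible ideal $J$, not on $H^n_a$, whose standard monomials are a basis of $S/I$ for all $I$ in a dense open subset of $H^n_a$. As $a\to\infty$ there are at least $d^{(1/2-o(1))d}$ such ideals.
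\end{theorem}

Thus in every degree the Pl\"ucker coordinate belonging to $J$ is nonzero at the general point of the component. No test which follows from this nonvanishing can exclude $J$.

\begin{theorem}\label{TheCount}
Fix $n\geq4$. There are constants $C,\gamma>0$ such that for large $a$:
\begin{itemize}
\item[1.] At most $d^{Cd}$ monomial ideals lie on $H^n_a$.
\item[2.] At least $2^{\gamma d^2}$ ideals are admissible for $H^n_a$ and have the Hilbert function of $(x,y)^a$.
\end{itemize}
\end{theorem}

We prove the first theorem now, and the others in Sections 4 and 5.

\subsection{Auxiliary results}

\begin{lemma}\label{LemDom}
Suppose $\bfb$ and $\bfb'$ both have sum $d$, and that $h_{P/J(a',\bfb')}\leq h_{P/J(a,\bfb)}$. Then $\bfb'$ dominates $\bfb$.
\end{lemma}

\begin{proof}
It is enough to consider $1\leq k\leq a'$. Let $t=\lambda'_{k-1}+k-2$ and $m_i=\max\{t+1-i,0\}$. The numbers $\lambda'_i+i$ with $i<a'$ are weakly decreasing and at least $a'$. Hence $\lambda'_i\geq m_i$ for $i<k$ and $\lambda'_i\leq m_i$ for $i\geq k$. Since $h_{P/J(a,\bfb)}(t)=\sum_i\min\{\lambda_i,m_i\}$, and likewise for $\bfb'$, we get
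\begin{align*}
\sum_{i<k}(\lambda_i-m_i)&\leq d-h_{P/J(a,\bfb)}(t)\\
&\leq d-h_{P/J(a',\bfb')}(t)=\sum_{i<k}(\lambda'_i-m_i). \qedhere
\end{align*}
\end{proof}

Both parts of the next lemma are known, see \cite{CHT} and \cite{CM}.

\begin{lemma}\label{LemGrid}
Let $Z$ be a set of $d$ points in the affine plane $z=1$.
\begin{itemize}
\item[1.] Suppose $Z$ has $b_s$ points on the line $x=\xi_s$, for distinct $\xi_1,\ldots,\xi_a$. Then $Z$ has the Hilbert function of $P/J(a,\bfb)$.
\item[2.] Suppose $Z$ has $\mu_j$ points on the line $y=\eta_j$, for distinct $\eta_j$, where $\mu$ is the partition of $d$ conjugate to $\lambda'$. Then the ideal of $Z$ in $\kk[x,y]$ has lexicographic initial ideal $J(a',\bfb')$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $l=x-\xi_az$ and let $Z'$ be the part of $Z$ off this line. Take a form $G$ of degree $b_a$ cutting out the points of $Z$ on the line. By induction $Z'$ imposes independent conditions in degrees $\geq b_{a-1}-1$. So some form $G+lG'$ vanishes on $Z$, and $I_Z+(l)=(l,G)$. Also $I_Z:l=I_{Z'}$. Therefore
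\[ h_Z(t)=h_{Z'}(t-1)+\min\{t+1,b_a\}. \]
The Hilbert function of $P/J(a,\bfb)$ obeys the same recursion.

2. Fix $i$. Interpolating the coefficients, we find a polynomial in $\kk[y][x]$, monic of degree $i$ in $x$, which vanishes at the points of $Z$ on all lines with $\mu_j\leq i$. Multiply it by the $\lambda'_i$ factors $y-\eta_j$ with $\mu_j>i$. The product vanishes on $Z$ and has initial term $x^iy^{\lambda'_i}$. So the initial ideal contains $J(a',\bfb')$, and both have colength $d$.
\end{proof}

\subsection{Proof of Theorem \ref{TheUnmixed}}
Let $J$ be a Borel ideal on the component, with unmixed part $J(a',\bfb')$. Take a flat family over $\gO$ as in Lemma \ref{LemLimit} and cut it by $n-2$ general hyperplanes. Each of them avoids the associated points of the current special fibre, so the family stays flat.

The resulting plane misses $V(x,y,z)$. Hence it has coordinates $x,y,z$ and misses the embedded components of $J$. The special fibre is now defined by $J(a',\bfb')\subseteq P$. The generic fibre is a proper linear section of an ACM scheme, so it has the Hilbert function of $P/J(a,\bfb)$. Thus $\bfb'$ has sum $d$, and it dominates $\bfb$ by semicontinuity and Lemma \ref{LemDom}.

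\medskip
Conversely let $\bfb'$ dominate $\bfb$. The Gale-Ryser theorem \cite{Ga,Ry} says that a $0$-$1$ matrix with row sums $\lambda$ and column sums $\mu$ exists if and only if the conjugate of $\mu$ dominates $\lambda$. So there is a subset $Z$ of a grid $\{(\xi_s,\eta_j)\}$ which fulfills both hypotheses of Lemma \ref{LemGrid}. By part 1 the ACM ideal $I_ZS$ is on $H^n(a,\bfb)$.

Consider the homogeneous ideals $K\subseteq P$ with the Hilbert function of $I_Z$, such that $K\subseteq J(a',\bfb')$ and $KS$ is on $H^n(a,\bfb)$. They form a closed subset of the graded Hilbert scheme of $P$, which is projective \cite{HS}. This subset is stable under the Borel group of $GL(3)$. By part 2 it contains the lexicographic initial ideal of $I_Z$. By the Borel fixed point theorem it contains a Borel ideal $K$.

Since $K\subseteq J(a',\bfb')$ have the same Hilbert polynomial in $P$, the second is the saturation of the first. So $KS$ is a Borel ideal on the component with unmixed part $J(a',\bfb')$. \qed

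\section{Admissible ideals off the component}

\subsection{Proof of Theorem \ref{TheFail}}\label{SubFail}
Define $c(T)=\sum c_tT^t$ by
\[ (1-T)^2c(T)=1-\sum_{s=1}^aT^{d-e_s}+\sum_{i=1}^{a-1}T^{d-i}. \]
The right side vanishes doubly at $T=1$, so $c(T)$ is a polynomial of degree $d-3$. Subtracting \eqref{Ligq} from \eqref{Ligh} gives
\begin{equation}\label{LigSum}
h(T)=\frac{1-T^d}{(1-T)^3}+\frac{T\,c(T)}{1-T}+q(T).
\end{equation}
For $t\geq0$ we have
\begin{equation}\label{LigDiff}
c_t-c_{t-1}=1-\#\{s\mid e_s\geq d-t\}+\#\{1\leq i<a\mid i\geq d-t\}.
\end{equation}
Let $\alpha=d-b_a=d_{a-1}$. The difference \eqref{LigDiff} equals $1$ for $t<\alpha$. It is at most $0$ for $t\geq\alpha$, because the second set is empty unless the first has $a$ elements. It also gives $c_{d-3}=1$ and $c_{d-4}=3$.

Now use $b_{a-1}\geq4$. Then $e_a\geq e_{a-1}\geq5$, so $\alpha\leq d-5$, and \eqref{LigDiff} shows $c_{d-5}<c_{d-6}$. Put
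\[ c'(T)=c(T)+T^{d-5}-T^{d-4}. \]
We still have $c'_t=t+1$ for $t<\alpha$, and $c'_t\leq c'_{t-1}$ for $t\geq\alpha$. So there is a lexicographic ideal $K\subseteq\kk[y,z]$ whose quotient has Hilbert series $c'(T)$, and $y^\alpha\in K$. Let
\[ J=(x^2,y^d)+xKS. \]
This is a Borel ideal, since $y^{d-1}\in K$. It is saturated, since no generator involves $w$. It contains $x^2$, $xy^{d_{a-1}}$ and $y^d$, so C1 holds.

As an $A$-module $S/J$ is $A/(y^d)\oplus x\,(A/KA)$. By \eqref{LigSum} its Hilbert series is
\[ h(T)-q(T)+T^{d-4}. \]
Since $q(T)$ is a polynomial with nonnegative coefficients and $q_{d-4}=1$, the ideal $J$ is admissible and $h_{S/J}(d-4)=h_{d-4}$. By Proposition \ref{ProProj} it is not on the component. \qed

\subsection{A family of Borel ideals in three variables}
Let $a\geq30$ and put
\[ d=\binom{a+1}2,\qquad N=\binom{a-2}2=d-3a+3,\qquad \ell=3a-4. \]
Then
\begin{equation}\label{LigIneq}
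3\ell\leq N,\qquad a+5\ell\leq d.
\end{equation}

We record a monomial $x^iy^jz^{t-i-j}$ of degree $t$ by the {\it cell} $(i,j)$. Column $i$ consists of the cells with first coordinate $i$. A set of cells is {\it strict} if its columns are initial segments whose lengths decrease strictly until they reach zero. A monomial ideal is Borel exactly when its standard cells form a strict set in each degree.

Let $D_0$ be the set of the $N$ cells with $i\geq3$ and $i+j\leq a-1$. Choose a chain
\begin{equation}\label{LigChain}
D_0\supset D_1\supset\cdots\supset D_N=\emptyset,
\end{equation}
deleting one cell at a time, such that each $D_m$ is strict from column $3$ on. Define sets of cells $\Sigma_t$ as follows.
\begin{itemize}
\item[1.] For $t\leq a-1$, take all cells with $i+j\leq t$.
\item[2.] For $t=a-1+m$ with $0\leq m\leq\ell$, take all cells with $i\leq2$ and $i+j\leq t$, together with $D_{3m}$. This stage ends in degree $t_1=a-1+\ell$.
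\item[3.] In each of the next $2\ell$ degrees $t$, add $(0,t)$ and delete the last cell of column $2$ and of column $1$ alternately, starting with column $2$. In degree $t_2=a-1+3\ell$, columns $1$ and $2$ again have lengths $a-1$ and $a-2$.
\item[4.] In each further degree $t\leq d-1$, add $(0,t)$ and delete one cell. First follow the rest of the chain \eqref{LigChain}, then empty column $2$, and then empty column $1$.
\item[5.] For $t\geq d-1$, take $\Sigma_t=\{(0,j)\mid j<d\}$.
\end{itemize}
Every $\Sigma_t$ is strict, and it has $d$ cells when $t\geq a-1$. A cell of $\Sigma_{t+1}$ with $i+j\leq t$ belongs to $\Sigma_t$. Together with strictness, this shows that the corresponding monomials are closed under division by $x$, $y$ and $z$. So they are the standard monomials of a Borel ideal $K\subseteq P$, and $P/K$ has Hilbert function \eqref{LigGen}.

\begin{lemma}\label{LemSmall}
For $r=t_1+d-1$ we have $\dim(P/K^2)_r\leq3d-1$.
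\end{lemma}

\begin{proof}
The ideal $K^2$ is Borel. So if it contains a monomial of degree $\leq r$ with cell $(i,j)$, it contains every monomial of degree $r$ whose cell is $\geq(i,j)$ in both coordinates. We bound the standard cells of $K^2$ in degree $r$ column by column.

Columns $0$ and $1$ have $2r+1$ cells in all.

In degree $t_2$ the cells $(1,a-1)$ and $(2,a-2)$ belong to $K$, and $2t_2\leq r$ by \eqref{LigIneq}. So columns $2$ and $3$ have at most $2a-2$ and $2a-3$ standard cells.

Finally let $i\geq4$ and $(i-1,j)\notin D_{3\ell}$. Then $(i-1,j)\geq(i',j')$ for some cell $(i',j')\notin D_{3\ell}$ with $i'\geq3$ and $i'+j'\leq a$. This cell belongs to $K$ in degree $t_1$. Multiplying by $xz^{d-2}\in K$ shows that $(i,j)$ is not standard for $K^2$. So the columns $i\geq4$ have at most $N-3\ell$ standard cells.

Since $r=d+a-2+\ell$, the total is at most
\[ (2r+1)+(4a-5)+(N-3\ell)=3d+3a-5-\ell=3d-1. \qedhere \]
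\end{proof}

\subsection{Proof of Theorem \ref{TheBasis}}
Let $J=KS$. It is a saturated Borel ideal with the Hilbert function of $(x,y)^a$, so C2 holds. By Lemma \ref{LemSmall} and Proposition \ref{ProSquare} it is not on $H^n_a$.

Suppose $x^{a-s}y^{d_s}\notin K$. Then in degree $a-s+d_s$ all cells of the columns $0,\ldots,a-s$ are standard. Their number is
\[ \sum_{j=0}^{a-s}(d_s+1+j)\geq d_s+1+\sum_{j=1}^{a-s}(s+j)=d+1, \]
which is impossible. So C1 holds.

Distinct monomials are linearly independent functions on the affine plane. So any $d$ or fewer of them remain independent on a general set $Z$ of $d$ points. There are only finitely many different sets $\Sigma_t$. Hence for general $Z$ the standard monomials of $K$ are a basis of $P/I_Z$.

Consider the ideals $I$ in $H^\circ$ whose section by the plane $x_3=\cdots=x_n=0$ is such a set $Z$. They form an open set, which is nonempty because it contains $I_ZS$. For such $I$ the ring $S/I$ is free over $\kk[x_3,\ldots,x_n]$, with reduction $P/I_Z$. So the standard monomials of $J$ are a basis of $S/I$.

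The chains \eqref{LigChain} are the standard shifted tableaux of shape $(a-3,\ldots,2,1)$. Their number is $N!$ divided by the product of the shifted hook lengths \cite[III.8, Ex.~12]{Mac}, and each hook length is less than $2a$. The ideal $K$ determines $D_0,D_3,\ldots,D_{3\ell}$ and all later $D_m$, so it arises from at most $6^\ell$ chains. We get at least
\[ \frac{N!}{(2a)^N\,6^\ell}=d^{(1/2-o(1))d} \]
different ideals. \qed

\section{Counting Borel ideals when $n\geq4$}

In this section we prove Theorem \ref{TheCount}. Throughout, $\bfb=(1,\ldots,a)$ and $a$ is large.

\subsection{Monomial ideals on the component}
By Mumford's theorem \cite[Lecture~14]{Mu}, the regularity of a subscheme of $\PP^n$ is bounded by a polynomial, depending only on $n$, in the coefficients of its Hilbert polynomial. Here these coefficients are polynomials in $a$. So there is a degree $r$, polynomially bounded in $d$, such that $I\mapsto\bigwedge^pI_r$ embeds the Hilbert scheme in the projective space of $\bigwedge^pS_r$, where $p=\dim I_r$.

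Let $V$ be the space of $a\times(a+1)$ matrices of linear forms. It has dimension $M=2(n+1)d$. Choose $p$ products of a monomial and a maximal minor which form a basis of $I_r$ for the general matrix. Their exterior product is a polynomial map $V\to\bigwedge^pS_r$ of degree $ap$. Let $E$ be the linear span of its image. The linear forms on $E$ pull back injectively to polynomials on $V$ of degree $ap$, so
\[ \dim E\leq(ap+1)^M. \]

A dense subset of $H^n_a$ lies in the projective space of $E$, and hence so does all of $H^n_a$. Distinct monomial ideals give distinct coordinate vectors of $\bigwedge^pS_r$, and these are linearly independent. So at most $\dim E$ of them lie on $H^n_a$. Since $p\leq\binom{r+n}n$ is polynomially bounded in $d$, part 1 follows.

\subsection{A family of admissible ideals}
Let $S'=\kk[x,y,z,w]$. We construct Borel ideals $K\subseteq S'$ which fulfill C1 and have the Hilbert function of $(x,y)^a$. For $n\geq4$ each $KS$ is then saturated and admissible.

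We use the sequences $h_t$, $c_t$ and $q_t$ of \eqref{LigSum}. Now all $e_s$ equal $a$, and $h_t=d(t+1)-2d(a-1)/3$ for $t\geq a-2$. From \eqref{LigSum} and \eqref{LigDiff} we get
\begin{align}
q_t&=(t+1)(d-t-1)-\tfrac23d(a-1)&&\text{for } a\leq t\leq d-a,\label{LigMid}\\
c_{d-u-1}&=\binom u2,\qquad q_{d-u}=\binom{u-1}3&&\text{for } 1\leq u\leq a.\label{LigEnd}
\end{align}
In particular $q_t$ is weakly decreasing for $t\geq d/2$. By \eqref{LigDiff} there is a lexicographic ideal of $\kk[y,z]$ whose quotient has Hilbert series $c(T)$. Let $K_1$ be its extension to $A=\kk[y,z,w]$. It has initial degree $d-a$.

Let $\Lambda\subseteq S'$ be the lexicographic ideal with the Hilbert function of $(x,y)^a$. Put
\[ m=\lfloor d/100\rfloor,\qquad t_0=d-10m. \]
By \eqref{LigMid}, $q_{t_0}=(0.09+o(1))d^2<\dim A_{t_0-2}$. So the standard monomials of $\Lambda$ in degree $t_0$ are those of $x$-degree at most $1$, together with $x^2$ times the last $q_{t_0}$ monomials of $A_{t_0-2}$.

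Given a partition $\nu=(\nu_0>\nu_1>\cdots)$ with distinct parts and $\nu_0\leq t-1$, let $B_t(\nu)\subseteq A_{t-2}$ be spanned by the monomials $y^iz^jw^{t-2-i-j}$ with $j\geq\nu_i$. Then the part of $\Lambda_{t_0}$ of $x$-degree two is $x^2B_{t_0}(\nu(t_0))$, for a partition $\nu(t_0)$ of $q_{t_0}$.

\begin{lemma}\label{LemChain}
Let $\nu(t_0)\supseteq\nu(t_0+1)\supseteq\cdots$ be partitions with distinct parts and $|\nu(t)|=q_t$. Put $K_t=\Lambda_t$ for $t\leq t_0$, and
\[ K_t=y^dA_{t-d}+x(K_1)_{t-1}+x^2B_t(\nu(t))+x^3S'_{t-3}\qquad\text{for } t\geq t_0. \]
Then $K$ is a Borel ideal with the Hilbert function of $(x,y)^a$, and it fulfills C1.
\end{lemma}

\begin{proof}
The two definitions agree in degree $t_0$, and the dimensions are right by \eqref{LigSum}. Since the partitions are nested, $wK_t\subseteq K_{t+1}$. So $K$ is a Borel ideal once each $K_t$ is closed under replacing a variable by an earlier one.

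This is clear except when a variable is replaced by $x$ in a monomial $xf$ with $f\in(K_1)_{t-1}$. If $t\geq d-3$ then $q_t=0$, and there is nothing to prove. Otherwise $t=d-u$ with $4\leq u<a$. The sequence $c$ is weakly decreasing from degree $d-a$ on, so $f$ has $y$-degree at least $c_{t-1}=\binom u2$. A partition with $\binom u2$ or more distinct parts has size greater than $\frac12\binom u2^2$, and this exceeds $q_t=\binom{u-1}3$. So $\nu(t)$ has at most $\binom u2-1$ parts. Hence $f$ divided by any of its variables lies in $B_t(\nu(t))$.

We turn to C1. The monomials $y^d$ and $xy^{d-a}$ are in $K$, and so is $x^a$. Let $1\leq s\leq a-2$. The monomial $x^{a-s}y^{d_s}$ has degree $t=a+e$, where $e=\binom s2$.

Suppose $t>t_0$. For $s<a-2$ the monomial is a multiple of $x^3$. For $s=a-2$ it is $x^2y^{t-2}$, and this is in $K$ because $\nu(t)$ has at most $\sqrt{2q_{t_0}}<t_0-2$ parts.

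Suppose $t\leq t_0$. The number of monomials of degree $t$ which precede $x^{a-s}y^{d_s}$ lexicographically is
\[ \binom{e+s+2}3=\binom{e+3}3+(s-1)\binom{e+2}2+e(e+2)+\binom s3. \]
The last two terms have sum less than $3\binom{e+2}2$. As $s+2\leq a$, the total is less than
\[ \binom{e+3}3+a\binom{e+2}2=\dim\Lambda_t. \]
So the monomial is in $\Lambda$.
\end{proof}

\subsection{The number of chains}
Let $k=8m$. Since $q_{t_0}\geq kt_0$, the partition $\nu(t_0)$ begins with $t_0-1,\ldots,t_0-k$. It therefore contains every partition with at most $k$ distinct parts, all less than $t_0$.

For $d-3m\leq t\leq d-2m$ and $0\leq i<k$ put
\[ \rho_i(t)=\left\lfloor\frac{q_t+2k(k-1)+k-1-i}{k}\right\rfloor-4i. \]
Then $\sum_i\rho_i(t)=q_t$ and $\rho_i(t)-\rho_{i+1}(t)\geq4$. By \eqref{LigMid}, in this range $0.24d<q_t/k<0.37d$, while $2k\leq0.16d$. So $2\leq\rho_i(t)\leq t_0-2$. Moreover $q_t-q_{t+1}=2t+3-d\geq2k$, which gives $\rho_i(t)-\rho_i(t+1)\geq2$.

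Now choose arbitrary $\delta_{j,t}\in\{0,1\}$, for $0\leq j<k/2$ and $t$ in this range, and let
\[ \nu_{2j}(t)=\rho_{2j}(t)+\delta_{j,t},\qquad \nu_{2j+1}(t)=\rho_{2j+1}(t)-\delta_{j,t}. \]
These are nested partitions of the $q_t$ with distinct parts, all contained in $\nu(t_0)$.

Two nested partitions with distinct parts are joined by a chain of such partitions, losing one cell at a time: always shorten the last part in which they differ. Since $q_t$ is weakly decreasing for $t\geq t_0$, we can therefore fill in the $\nu(t)$ for all remaining $t\geq t_0$.

Lemma \ref{LemChain} now gives a different ideal for each of the $2^{4m(m+1)}$ choices of the $\delta_{j,t}$. This proves part 2, with any $\gamma<1/2500$. \qed

\end{document}
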